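\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\thanks{\textbf{Key words}: BGK model, inverse problems, passive measurement, unknown boundary, X-ray transform}
\title[The BGK model with thermal walls]{The BGK model with thermal walls: Inverse problems from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Bhatnagar-Gross-Krook (BGK) equation in a bounded convex domain whose wall emits a Maxwellian, possibly zero. We ask what can be learned from the out-flow of one solution that the observer neither chooses nor knows. No smallness is assumed.

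First, let the gas start from an unknown local Maxwellian. If the wall is out of equilibrium, the out-flow during any time interval determines the initial state, the solution, and the collision frequency along the solution. With zero in-flow, the recovery of the frequency at the observed times is H\"older stable. The same data then determine both factors of a law $q=\gamma(x)\chi(\rho,T)$, where $\gamma$ is merely bounded and $\chi$ is any positive real-analytic function.

Second, consider a steady flow in a strictly convex vessel whose wall is nowhere in equilibrium. Its out-flow through an arbitrarily small window determines the shape of the vessel, the emission of the wall, the flow, and the collision frequency. Both results come from analytic continuation in the particle speed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The distribution function $F(t,x,v)$ of a dilute gas solves the Boltzmann equation $\p_tF+v\cdot\nabla_xF=Q(F,F)$. Bhatnagar, Gross and Krook \cite{BGK} replaced the collision integral by a relaxation term:
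\begin{align}\label{EQN:BGK intro}
 \p_tF+v\cdot\nabla_xF=q\,(M[m]-F),\qquad M[m](v)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
\end{align}
The density $\rho$, velocity $U$ and temperature $T$ are encoded in the moments
\begin{align}\label{DEF:moments}
 m=(\rho,\ \rho U,\ \rho|U|^2+3\rho T)=\int_{\R^3}\psi(v)F\,dv,\qquad \psi(v)=(1,v,|v|^2).
\end{align}
The states with $\rho,T>0$ form an open convex set $\mathcal D\subset\R^5$. The collision frequency $q=q(x,m)$ is the only constitutive law in the model.

For $q\equiv1$, global weak solutions were constructed in \cite{Perthame}, and unique bounded solutions in \cite{PP}. Frequencies $\rho^\alpha T^\beta$ were treated near equilibrium in \cite{Yun} on the torus and in \cite{CKP} with diffuse reflection. Lai and Zhou \cite{LZ} studied the in-flow problem for $q=\gamma(x)\rho^\alpha T^\beta$ and posed the inverse problem of finding $q$. They start from the known Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and use the albedo operator, which records the responses to all small in-flows. They recover $\gamma$, and also $(\alpha,\beta)$ when the product of $\|\gamma\|_{L^\infty}$ and the observation time is small.

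\subsection{Problem setup: one uncontrolled solution}
Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary and outer unit normal $n$. Put $S_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm n(x)\cdot v>0\}$. We consider
\begin{align}\label{EQN:BGK}
 \left\{\begin{array}{ll}
 \p_tF+v\cdot\nabla_xF=q(x,m)(M[m]-F),&\quad\hbox{in }(0,t^*)\times\Omega\times\R^3,\\
 F=F_{in}:=M[m_{in}(x)](v),&\quad\hbox{at }t=0,\\
 F=W(x,v),&\quad\hbox{on }(0,t^*)\times S_-.
 \end{array}\right.
\end{align}
The initial state $m_{in}\in C(\overline\Omega;\mathcal D)$ is arbitrary, with density $\rho_{in}$ and temperature $T_{in}$. The wall is \emph{thermal}, which means that
\begin{align}\label{DEF:wall}
 W(x,v)=\frac{\rho_w(x)}{(2\pi T_w(x))^{3/2}}\exp\Big(-\frac{|v|^2}{2T_w(x)}\Big),\qquad \rho_w,T_w\in C(\p\Omega),\quad\rho_w\geq0,\quad T_w>0.
\end{align}
The case $W\equiv0$ describes a cloud of gas escaping through an absorbing wall.

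For $K\subset\mathcal D$, we write $K_r=\{z\in\CC^5:\operatorname{dist}(z,K)<r\}$.

\begin{definition}\label{DEF:admissible}
A frequency $q:\Omega\times\mathcal D\to(0,\infty)$ is admissible if the following holds for every compact convex $K\subset\mathcal D$. It has a positive lower bound on $\Omega\times K$, and for some $r>0$ it extends to a bounded Borel function on $\Omega\times K_{2r}$ that is holomorphic in the second variable.
\end{definition}

No regularity in $x$ is required. The main examples are
\begin{align}\label{DEF:separable}
 q=\gamma(x)\chi(\rho,T),\qquad \chi(1,1)=1,
\end{align}
with $\gamma$ a Borel function between two positive constants, and $\chi$ positive and real analytic on $(0,\infty)^2$. These include all power laws.

By a \emph{solution} we mean a mild solution, see \eqref{Duhamel}, whose moments stay in a compact subset of $\mathcal D$. We write
$$
 \nu(t,x):=q(x,m(t,x))
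$$
for the frequency along the solution. Our question is the following.
\begin{center}
{\bf (IP)}\quad\textit{Does the out-flow of one solution, whose initial state is unknown,\\ determine both the solution and the collision frequency?}
\end{center}

\subsection{Forward problem: large solutions and analyticity in time}
The data in \eqref{EQN:BGK} are rough in $x$ but analytic in $v$. This makes the moments analytic in time.

\begin{theorem}\label{theorem:forward}
Let $q$ be admissible. Then \eqref{EQN:BGK} has a solution for some $t^*>0$. On any interval $[0,t^*]$ where a solution exists, it is unique, and the functions
$$
 t\mapsto m(t,x),\quad x\in\Omega,\qquad\hbox{and}\qquad t\mapsto F(t,x,\xi/t),\quad(x,\xi)\in S_+,
$$
are real analytic on $(0,t^*)$.
\end{theorem}

\subsection{Inverse problems - determination of the flow and of the collision frequency}
In the next three theorems, $F_1,F_2$ are solutions of \eqref{EQN:BGK} on a common interval $[0,t^*]$ of any length, with the same $\Omega$ and $W$. They have admissible frequencies $q_1,q_2$ and initial data $F_{in,1},F_{in,2}$. We fix any $0\leq t_1<t_2\leq t^*$.

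A gas in equilibrium carries no information on $q$, so we need the following condition.

\medskip
\noindent{\bf Assumption A:} At least one of the following holds.
\begin{itemize}
\item[(i)] $\rho_w=0$ on a set of positive area.
\item[(ii)] One of $\rho_w$, $T_w$ is Lipschitz and not constant.
\item[(iii)] $T_{in,1}>T_w$ at some point of $\p\Omega$.
\end{itemize}

\begin{theorem}[Recover the flow]\label{theorem:flow}
Suppose that {\bf Assumption A} holds. If $F_1=F_2$ almost everywhere on $(t_1,t_2)\times S_+$, then
$$
 F_{in,1}=F_{in,2},\qquad F_1=F_2\ \hbox{ a.e. in }(0,t^*)\times\Omega\times\R^3,\qquad \nu_1=\nu_2\ \hbox{ a.e. in }(0,t^*)\times\Omega.
$$
\end{theorem}

\begin{remark}
If $\rho_w,T_w$ are Lipschitz, then (i) and (ii) both fail exactly when $W$ is one fixed positive Maxwellian. In that case $F\equiv W$ is a solution for every $q$. So, among Lipschitz walls, {\bf (IP)} has a positive answer for all initial states if and only if the wall is not in equilibrium. For a general admissible $q$ nothing more can be recovered, since $q$ enters \eqref{EQN:BGK} only through $\nu$.
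\end{remark}

For the laws \eqref{DEF:separable}, the same data determine $q$ at all states, including those that the gas never attains.

\begin{theorem}[Recover $\gamma$ and $\chi$]\label{theorem:law}
In Theorem~\ref{theorem:flow}, let $q_j=\gamma_j\chi_j$ be as in \eqref{DEF:separable}. Suppose also that $(\rho_{in,1},T_{in,1})\neq(\rho_w,T_w)$ at some point of $\p\Omega$. Then
$$
 \gamma_1=\gamma_2\ \hbox{ a.e. in }\Omega,\qquad \chi_1=\chi_2\ \hbox{ on }(0,\infty)^2.
$$
\end{theorem}

\begin{remark}
For $W\equiv0$, the hypotheses on the initial and boundary data hold for every initial state. They also hold for $F_{in}=\mu$ and $W=(1+\varepsilon x_1)\mu$, which for small $\varepsilon\neq0$ is one of the experiments allowed in \cite{LZ}. This one experiment therefore determines $\gamma,\alpha,\beta$, with no restriction on the size of $\gamma$.
\end{remark}

The reconstruction of $\nu$ is explicit, see \eqref{reconstruction}. For an absorbing wall we prove that it is stable.

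\begin{theorem}[Stability]\label{theorem:stability}
Let $W\equiv0$ and $t\in(t_1,t_2)$. There are $C>0$ and $\theta\in(0,1)$ such that
$$
 \|\mathbf 1_\Omega(\nu_1-\nu_2)(t,\cdot)\|_{H^{-1/2}(\R^3)}\leq C\|F_1-F_2\|^\theta_{L^\infty((t_1,t_2)\times S_+)}.
$$
They depend only on $\Omega,t,t_2,t^*$, on a compact convex set $K\subset\mathcal D$ containing the values of $m_1,m_2$, and on the constants of Definition~\ref{DEF:admissible} for this $K$.
\end{theorem}

For steady flows a small part of the boundary suffices, and the domain may be unknown. Let $\Omega$ now be strictly convex, so that $\p\Omega$ contains no segment. A \emph{steady flow} is a mild solution, see \eqref{steady Duhamel}, of
\begin{align}\label{EQN:steady}
 v\cdot\nabla_xF=\nu(x)(M[m]-F)\ \hbox{ in }\Omega\times\R^3,\qquad F|_{S_-}=W.
\end{align}
Here $W$ is as in \eqref{DEF:wall}, and $\nu$ and $m$ are continuous in $\Omega$ with values in compact subsets of $(0,\infty)$ and $\mathcal D$. The frequency $\nu$ may depend on $F$ in any way. Since $\rho_w$ will be unknown, diffuse reflection is included.

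\medskip
\noindent{\bf Assumption B:} There is no nonempty open subset of $\p\Omega$ on which $\rho_w$ and $T_w$ are both positive constants.

\begin{theorem}[Recover the vessel]\label{theorem:steady}
Let $(\Omega_j,W_j,\nu_j,F_j)$, $j=1,2$, be steady flows. Suppose that $\Omega_1\cap B_0=\Omega_2\cap B_0$ for an open ball $B_0$, and that the window $\Sigma=\p\Omega_1\cap B_0$ is nonempty. Assume one of the following.
\begin{itemize}
\item[(a)] Both walls satisfy {\bf Assumption B}.
\item[(b)] $\Sigma=\p\Omega_1=\p\Omega_2$, and $W_1$ satisfies (i) or (ii) of {\bf Assumption A}.
\end{itemize}
Let $I\subset(0,\infty)$ be a nonempty open interval. If $F_1(x,v)=F_2(x,v)$ whenever $x\in\Sigma$, $n(x)\cdot v>0$ and $|v|\in I$, then
$$
 \Omega_1=\Omega_2,\qquad W_1=W_2,\qquad\nu_1=\nu_2,\qquad F_1=F_2.
$$
\end{theorem}

Inverse transport theory is mostly based on the albedo operator; see \cite{CS} and the survey \cite{BalReview}. Results for nonlinear collision operators \cite{LUY,LO,LZ,LinLiu} likewise use infinite families of designed inputs. Carleman estimates give uniqueness from a single measurement \cite{KP,MY,LaiLi}, but they require a known initial state satisfying a nondegeneracy condition.

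Less is known when the source is unknown too. For linear transport without scattering, this is the identification problem for the attenuated X-ray transform, where uniqueness fails in general; see \cite{Stefanov}, and \cite{HR} for a positive result in a special class. For wave and heat equations in one dimension, Feizmohammadi \cite{Feiz} recovered coefficients and initial data from one passive measurement. Results in higher dimensions, such as \cite{CJLLT}, place structural assumptions on the unknowns. We know of no earlier result of the type of Theorem~\ref{theorem:flow} or Theorem~\ref{theorem:steady} for a nonlinear collision operator.

\subsection{Comparison between active and passive measurements}
An active experiment sends a concentrated beam through the gas and measures its attenuation. In a passive one there is no beam. Along a line, the transport equation relates the two boundary values by an affine map with two unknown coefficients, an attenuation and an emission. The measurement gives only one equation for them.

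We obtain a second equation from the particles that travel in the opposite direction. Write $v=\omega/\lambda$ with $|\omega|=1$. A Maxwellian is entire in $v$, and $m$ is analytic in $t$. Hence the out-flow is holomorphic in a punctured disc around $\lambda=0$, and the data for $\lambda<0$ can be continued to $\lambda>0$. The two equations then give the X-ray transform of $\nu$. For a steady flow the continuation also reaches $v=0$, and the singularity there reveals the optical length of a chord from one of its ends.

Several ingredients are borrowed. The proof of analyticity uses the parameter trick, as in \cite{Angenent}. Complexifying the direction is central to the inversion of the attenuated X-ray transform \cite{Novikov}. Reading an emergent intensity as a Laplace transform in optical depth is classical \cite{Chandra}. Our weighted estimates are $L^\infty$ versions of Carleman estimates with linear weights \cite{MY}. Lemma~\ref{lemma:Xray} is a variant of the uniqueness theorems for the divergent beam transform \cite{HSSW}, proved through the Fourier identity behind Tuy's formula \cite{Tuy}.

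The method uses that the BGK gain term is entire in $v$, and we make no claim for the Boltzmann operator. We prove no stability for $F_{in}$, for $\chi$, or in Theorem~\ref{theorem:steady}. We also leave open whether Assumptions A and B can be weakened to the requirement that the flow is not an equilibrium.

Section~\ref{sec:prelim} fixes notation and states two auxiliary lemmas. Section~\ref{sec:forward} treats the forward problem. The time-dependent inverse problem is solved in Section~\ref{sec:inverse}, and the steady one in Section~\ref{sec:steady}. The auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Mild solutions}
Let $D=\operatorname{diam}\Omega$ and $\tau_-(x,v)=\sup\{\sigma\geq0:x-\sigma v\in\overline\Omega\}$. A line that meets $\Omega$ crosses $\p\Omega$ transversally at two points. Given $(t,x,v)$, put $t_b=\min\{t,\tau_-\}$. Let $F_b=F_{in}(x-tv,\cdot)$ if $t<\tau_-$, and $F_b=W(x-\tau_-v,\cdot)$ otherwise. A solution of \eqref{EQN:BGK} is a Borel function satisfying \eqref{DEF:moments} and
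\begin{align}\label{Duhamel}
\begin{split}
 F(t,x,v)&=e^{-a(t_b)}F_b(v)+\int_0^{t_b}e^{-a(\sigma)}(\nu M[m])(t-\sigma,x-\sigma v,v)\,d\sigma,\\
 a(\sigma)&=\int_0^\sigma\nu(t-\sigma',x-\sigma'v)\,d\sigma',
\end{split}
\end{align}
for all $t\in[0,t^*]$ and $(x,v)\in(\Omega\times\R^3)\cup S_+$, with $m$ in a compact subset of $\mathcal D$.

For complex $v$, the expression $|v-U|^2$ in a Maxwellian stands for $(v-U)\cdot(v-U)$. Thus Maxwellians are entire functions of $v$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Two auxiliary lemmas}
If $m_1,m_2$ lie in a compact subset of $\mathcal D$, the mean value theorem gives
\begin{align}\label{EST:M Lipschitz}
 |M[m_1](v)-M[m_2](v)|\leq Ce^{-c|v|^2}|m_1-m_2|,\qquad v\in\mathcal V:=\R^3\cup\{v\in\CC^3:|v|\leq1\}.
\end{align}
Such a difference is also controlled by its values on a ball.

\begin{lemma}\label{lemma:Maxwellians}
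Let $M_1,M_2$ be Maxwellians with densities $\rho_j\geq0$ and with $(U_j,T_j)$ in a compact set $Q\subset\R^3\times(0,\infty)$. Let $B\subset\R^3$ be a ball of radius $r$ contained in $\{|v|\leq R\}$. Then
$$
 |M_1(v)-M_2(v)|\leq Ce^{-c|v|^2}\sup_B|M_1-M_2|,\qquad v\in\mathcal V,
$$
where $c,C$ depend only on $Q,r,R$.
\end{lemma}

\begin{lemma}\label{lemma:Xray}
Let $\Sigma\subset\p\Omega$ be a Borel set of positive area, and let $h$ be a bounded Borel function on $\R^3$ with compact support. If $\int_0^\infty h(y+l\omega)\,dl=0$ for almost every $(y,\omega)\in\Sigma\times\Sp$, then $h=0$ almost everywhere.
\end{lemma}

\section{Existence and analyticity - Proof of Theorem~\ref{theorem:forward}}\label{sec:forward}
For $\kappa>0$, the function $F(\kappa t,x,v/\kappa)$ solves a BGK-type equation with the same transport operator as $F$. We let $\kappa$ become complex in that equation.

Let $K\subset\mathcal D$ be compact and convex. Take $r\in(0,1/4)$ as in Definition~\ref{DEF:admissible}, and decrease it so that $M[z](v/\kappa)$ is holomorphic in $(z,\kappa)$ and
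\begin{align}\label{EST:Gaussian}
 |M[z](v/\kappa)|+|F_{in}(x,v/\kappa)|+|W(y,v/\kappa)|\leq Ce^{-c|v|^2}
\end{align}
for $z\in K_{2r}$, $|\kappa-1|<2r$ and $v\in\R^3$. This is possible because $\operatorname{Re}(\kappa^{-2}T^{-1})$ has a positive lower bound when $r$ is small.

For a Borel function $p:[0,t^*]\times\Omega\to K_r$, write $p_\sigma=p(t-\sigma,x-\sigma v)$ and $q_\sigma=q(x-\sigma v,p_\sigma)$. Define
\begin{align*}
 \mathcal F_\kappa p(t,x,v)&=e^{-\kappa\int_0^{t_b}q_\sigma d\sigma}F_b(v/\kappa)+\kappa\int_0^{t_b}e^{-\kappa\int_0^\sigma q_{\sigma'}d\sigma'}q_\sigma M[p_\sigma](v/\kappa)\,d\sigma,\\
 \mathcal T_\kappa p(t,x)&=\kappa^{-3}\int_{\R^3}\psi(v/\kappa)\,\mathcal F_\kappa p(t,x,v)\,dv.
\end{align*}
Solutions of \eqref{EQN:BGK} correspond to real fixed points of $\mathcal T_1$. The exponentials are bounded by $e^{Ct^*}$. Hence \eqref{EST:Gaussian} and Cauchy's estimates on the convex set $K_r$ give, for $|\kappa-1|<r$,
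\begin{align}
 \sup_x|\mathcal T_\kappa p-\mathcal T_\kappa\tilde p|(t,x)&\leq C_1\int_0^t\sup_x|p-\tilde p|(\sigma,x)\,d\sigma,\label{EST:Volterra}\\
 |\mathcal T_\kappa p-\mathcal T_1p|&\leq C_1|\kappa-1|.\label{EST:kappa}
\end{align}
By \eqref{EST:Volterra}, $\mathcal T_\kappa$ has Lipschitz constant at most $1/2$ in the norm $\|p\|_*=\sup e^{-2C_1t}|p(t,x)|$. In particular, on each interval $[0,t]$ it has at most one fixed point with values in $K_r$.

\begin{proposition}\label{prop:analytic}
Let $F$ be a solution on $[0,t^*]$ whose moments take values in $K$. There are $\delta\in(0,r)$ and a function $p^\kappa(t,x)\in K_r$, Borel in $(t,x)$ and holomorphic in $|\kappa-1|<\delta$, such that
\begin{align}\label{ID:scaling}
 p^\kappa(t,x)=m(\kappa t,x),\qquad\mathcal F_\kappa p^\kappa(t,x,v)=F(\kappa t,x,v/\kappa)
\end{align}
whenever $\kappa$ is real and $t,\kappa t\in[0,t^*]$. The number $\delta$ depends only on $r,C_1,t^*$.
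\end{proposition}

\begin{proof}
Put $\eta=\frac r2e^{-2C_1t^*}$ and $\delta=\min\{r/2,\eta/(2C_1)\}$. Functions in the ball $\|p-m\|_*\leq\eta$ take values in $K_r$. Since $\mathcal T_1m=m$, estimate \eqref{EST:kappa} shows that $\mathcal T_\kappa$ maps this ball into itself for $|\kappa-1|<\delta$. The iterates $\mathcal T_\kappa^im$ are holomorphic in $\kappa$ at each $(t,x)$, and they converge uniformly to a fixed point $p^\kappa$.

Let $\kappa$ be real. Write \eqref{Duhamel} at $(\kappa t,x,v/\kappa)$, use $\tau_-(x,v/\kappa)=\kappa\tau_-(x,v)$, and replace $\sigma$ by $\kappa\sigma$. This gives $F(\kappa t,x,v/\kappa)=\mathcal F_\kappa[m(\kappa\,\cdot,\cdot)](t,x,v)$. Thus $m(\kappa\,\cdot,\cdot)$ is also a fixed point of $\mathcal T_\kappa$, and \eqref{ID:scaling} follows by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:forward}]
Uniqueness was noted above, and analyticity follows from \eqref{ID:scaling}. For existence, let $F^0(t,x,v)=F_b(v)$ be the solution without collisions. Fix a ball $B\subset\Omega$. If $t\leq1$ and $v\in x-B$, then $x-tv\in\Omega$ by convexity, so $F^0(t,x,v)\geq c$. Also $F^0\leq Ce^{-c|v|^2}$. Hence, for $t\leq1$, the moments of $F^0$ stay in a compact subset of $\mathcal D$. Choose a compact convex $K\subset\mathcal D$ containing this subset in its interior. For $p$ with values in $K$,
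\begin{align}\label{EST:short time}
 |\mathcal F_1p-F^0|(t,x,v)\leq Cte^{-c|v|^2}.
\end{align}
So, for small $t^*$, the contraction $\mathcal T_1$ preserves the set of $K$-valued Borel functions. It therefore has a fixed point there.
\end{proof}

Estimate \eqref{EST:short time} applies to every solution. It shows that
\begin{align}\label{initial limit}
 \lim_{t\to0}m(t,x)=m_{in}(x),\qquad x\in\Omega.
\end{align}

\section{Inverse problems - Proof of Theorems~\ref{theorem:flow}, \ref{theorem:law} and \ref{theorem:stability}}\label{sec:inverse}

\subsection{A reflection identity}
Let $y\in\p\Omega$ and $\omega\in\Sp$ with $n(y)\cdot\omega<0$. The \emph{chord} $(y,\omega)$ is the segment that crosses $\Omega$ from $y$ to $y'=y+L\omega\in\p\Omega$. Fix a solution $F$ and a time $t\in(0,t^*)$. Consider
$$
 z_\lambda(l)=(t+\lambda l,\ y+l\omega),\qquad0\leq l\leq L,\qquad|\lambda|<\lambda_0:=\min\{\delta t,\ t^*-t\}/D.
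$$
For real $\lambda\neq0$, this is the trajectory of a particle with velocity $\omega/\lambda$. For complex $\lambda$, we define $m(z_\lambda(l))$ to be $p^{1+\lambda l/t}(t,y+l\omega)$, and we define $\nu(z_\lambda(l))$ accordingly. Set
\begin{align*}
 E(t,\lambda)&=\exp\Big(\lambda\int_0^L\nu(z_\lambda(l))\,dl\Big),\\
 J(t,\lambda)&=\lambda\int_0^L\exp\Big(\lambda\int_0^l\nu(z_\lambda(l'))\,dl'\Big)\,\nu(z_\lambda(l))\,M[m(z_\lambda(l))](\omega/\lambda)\,dl.
\end{align*}
By Proposition~\ref{prop:analytic}, $E$ is holomorphic for $|\lambda|<\lambda_0$, and $J$ is holomorphic for $0<|\lambda|<\lambda_0$. Both are continuous in $(t,\lambda)$ for real $\lambda\neq0$, by dominated convergence. Write $W_y=W(y,\omega/\lambda)$ and $W_{y'}=W(y',\omega/\lambda)$. On the punctured disc, define
\begin{align}\label{DEF:AB}
 A=(W_y+J)/E,\qquad B=EW_{y'}-J.
\end{align}

\begin{lemma}\label{lemma:reflection}
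The functions $A$ and $B$ are the holomorphic extensions of the out-flows
\begin{align}\label{ID:AB data}
 A(t,\lambda)=F(t+\lambda L,y',\omega/\lambda)\quad(\lambda>0),\qquad B(t,\lambda)=F(t,y,\omega/\lambda)\quad(\lambda<0).
\end{align}
On the whole punctured disc they satisfy
\begin{align}\label{ID:reflection}
 W_y-B=E\,(A-W_{y'}).
\end{align}
\end{lemma}

\begin{proof}
For real $\lambda\neq0$, the function $u(l)=F(z_\lambda(l),\omega/\lambda)$ solves $u'=\lambda\nu(M-u)$. Hence $Eu(L)-u(0)=J$. If $\lambda>0$, the particle enters at $y$, so $u(0)=W_y$ and $u(L)=A$. If $\lambda<0$, it enters at $y'$ at the positive time $t+\lambda L$, so $u(L)=W_{y'}$ and $u(0)=B$. Finally, both sides of \eqref{ID:reflection} equal $W_y+J-EW_{y'}$.
\end{proof}

We call the chord \emph{silent} at time $t$ if $A(t,\cdot)\equiv W_{y'}$. Equivalently, $J=EW_{y'}-W_y$ for all small real $\lambda\neq0$. On a chord that is not silent, \eqref{ID:reflection} determines $E$. For a small circle around $0$ we then have
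\begin{align}\label{reconstruction}
 \int_0^L\nu(t,y+l\omega)\,dl=\p_\lambda E(t,0)=\frac1{2\pi i}\oint\frac{W_y-B}{A-W_{y'}}\,\frac{d\lambda}{\lambda^2}.
\end{align}
The positivity of the gain term restricts which chords can be silent.

\begin{lemma}\label{lemma:silent}
If a chord is silent at time $t$, then $\rho_w(y)=\rho_w(y')>0$ and $T_w(y)=T_w(y')$. Moreover, $T(t,\cdot)\leq T_w(y)$ almost everywhere on the chord.
\end{lemma}

\begin{proof}
For real $\lambda$, $J$ has the sign of $\lambda$. Thus $EW_{y'}>W_y$ for $\lambda>0$, and $EW_{y'}<W_y$ for $\lambda<0$. In particular both wall densities are positive, and $W_{y'}/W_y=b_0e^{b_1/\lambda^2}$ with constants $b_0>0$ and $b_1\in\R$. This ratio is even in $\lambda$, while $E\to1$ as $\lambda\to0$. The limit of the ratio is therefore both at least $1$ and at most $1$. Hence $b_0=1$ and $b_1=0$, which proves the first claim.

It follows that $J/(\lambda W_y)=(E-1)/\lambda$ is bounded as $\lambda\to0$. At every point of the chord where $T(t,\cdot)>T_w(y)$, we have $M[m(z_\lambda(l))](\omega/\lambda)/W_y\to\infty$. By Fatou's lemma, these points form a null set.
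\end{proof}

\begin{lemma}\label{lemma:good set}
Under {\bf Assumption A}, there is a Borel set $\Sigma\subset\p\Omega$ of positive area with the following property. For each $y\in\Sigma$ and almost every inward $\omega$, the chord $(y,\omega)$ is not silent for $F_1$ at any sufficiently small time $t>0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:silent}. In case (i), take $\Sigma=\{\rho_w=0\}$.

In case (ii), let $f$ be the nonconstant Lipschitz function. Since $\p\Omega$ is connected, $\nabla f\neq0$ on a set of positive area. At most countably many level sets of $f$ have positive area, and $\nabla f=0$ almost everywhere on each of them. So the complement $\Sigma$ of their union has positive area. For $y\in\Sigma$, the points $y'$ with $f(y')=f(y)$ form a null set, and so do their directions from $y$.

In case (iii), take $\Sigma=\{y\in\p\Omega:T_{in,1}(y)>T_w(y)\}$. Every chord from $y\in\Sigma$ has a subsegment on which $T_{in,1}>T_w(y)$. By \eqref{initial limit}, for all small $t$ we have $T_1(t,\cdot)>T_w(y)$ on a subset of positive length.
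\end{proof}

\subsection{Proof of Theorem~\ref{theorem:flow} - recover the flow}
\begin{proof}
{\bf Step 1. Extension of the data in time.}
The map $(t,x,\xi)\mapsto(t,x,\xi/t)$ is a diffeomorphism of $(0,t^*)\times S_+$. So, for almost every $(x,\xi)$, the analytic functions $t\mapsto F_j(t,x,\xi/t)$ agree on $(t_1,t_2)$, and hence on $(0,t^*)$. Therefore
\begin{align}\label{ID:all times}
 F_1=F_2\quad\hbox{almost everywhere on }(0,t^*)\times S_+.
\end{align}

\noindent{\bf Step 2. Reconstruction of $\nu$.}
The map $(y,\omega)\mapsto(y',\omega)$ is a diffeomorphism from inward to outward unit vectors. We combine \eqref{ID:all times} with \eqref{ID:AB data} and Fubini's theorem, and then use continuity in $(t,\lambda)$ and analyticity in $\lambda$. For almost every chord, this gives $A_1=A_2$ and $B_1=B_2$ for all $t$ and all small $\lambda\neq0$.

Let $\Sigma$ be as in Lemma~\ref{lemma:good set}. For almost every chord starting on $\Sigma$, formula \eqref{reconstruction} yields
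$$
 \int_0^L(\nu_1-\nu_2)(t,y+l\omega)\,dl=0
$$
for small $t$. The integral is analytic in $t$ by Proposition~\ref{prop:analytic}, so it vanishes on $(0,t^*)$. Rays from $y$ in outward directions miss $\Omega$. We may thus apply Lemma~\ref{lemma:Xray} to $\mathbf 1_\Omega(\nu_1-\nu_2)(t,\cdot)$, and we get $\nu_1=\nu_2=:\nu$ almost everywhere.

\medskip
\noindent{\bf Step 3. A weighted estimate for the initial data.}
Fix a unit vector $e$, and translate $\Omega$ so that $0<e\cdot x<D$ on $\Omega$. For $k\geq1$, let
$$
 V=1+\frac{2D}{t^*},\qquad\phi(t,x)=\max\{e\cdot x-Vt,\ -t\},\qquad N=\esssup_{(0,t^*)\times\Omega}e^{k\phi}|m_1-m_2|<\infty.
$$
The constants below do not depend on $k$. Put $g=F_1-F_2$ and $G=M[m_1]-M[m_2]$. By Fubini's theorem, \eqref{EST:M Lipschitz} and \eqref{ID:all times}, almost every trajectory has the following two properties. First, almost everywhere along it,
\begin{align}\label{EQN:g}
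 (\p_t+v\cdot\nabla_x+\nu)g=\nu G,\qquad|G|\leq CNe^{-k\phi}e^{-c|v|^2}.
\end{align}
Second, $g=0$ wherever it crosses $\p\Omega$ at a time in $(0,t^*)$. We use only such trajectories.

Suppose that $\phi(t,x)=e\cdot x-Vt$ and $e\cdot v>V$. At a later point $(t',x')=(t+\sigma,x+\sigma v)$, we have
$$
 \phi(t',x')\geq e\cdot x'-Vt'=\phi(t,x)+\sigma(e\cdot v-V)\geq-t'.
$$
As long as $x'\in\overline\Omega$, this gives $(V-1)t'\leq D$, that is, $t'\leq t^*/2$. So the particle exits before time $t^*$. Integrating \eqref{EQN:g} back from the exit point, we find
\begin{align}\label{EST:fast}
 e^{k\phi(t,x)}|g(t,x,v)|\leq CNe^{-c|v|^2}\int_0^{t^*}e^{-k\sigma(e\cdot v-V)}\,d\sigma.
\end{align}

This applies at $t=0$, for almost every $x\in\Omega$ and almost every $v$ in the unit ball centered at $(V+2)e$. There the right-hand side is at most $CN/k$. The function $g(0,x,v)$ is continuous, and it is a difference of two Maxwellians in $v$. Lemma~\ref{lemma:Maxwellians} therefore gives
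\begin{align}\label{EST:initial}
 e^{k\phi(0,x)}|g(0,x,v)|\leq\frac{CN}{k}e^{-c|v|^2}\qquad\hbox{for all }(x,v)\in\Omega\times\R^3.
\end{align}

\noindent{\bf Step 4. Absorption.}
At the remaining points, either $\phi(t,x)=-t$, or $\phi(t,x)=e\cdot x-Vt$ and $e\cdot v\leq V$. In both cases
$$
 \phi(t-\sigma,x-\sigma v)\geq\phi(t,x)+\sigma b(v),\qquad b(v):=\min\{1,|e\cdot v-V|\}.
$$
We integrate \eqref{EQN:g} from the start of the trajectory. There either $g=0$ or \eqref{EST:initial} holds. Together with \eqref{EST:fast}, this gives
$$
 e^{k\phi}|g|\leq CNe^{-c|v|^2}\Big(\frac1k+\int_0^{t^*}e^{-k\sigma b(v)}\,d\sigma\Big)
$$
almost everywhere in $(0,t^*)\times\Omega\times\R^3$. Multiply by $|\psi(v)|$ and integrate in $v$. Since $b>0$ almost everywhere, dominated convergence yields $N\leq\epsilon_kN$ with $\epsilon_k\to0$. Thus $N=0$ for large $k$. Then $g=0$ almost everywhere, and $F_{in,1}=F_{in,2}$ by \eqref{EST:initial}.
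\end{proof}

\subsection{Proof of Theorem~\ref{theorem:law} - recover $\gamma$ and $\chi$}
At small times, the states of the gas near the wall approach a curve in the $(\rho,T)$-plane. We show that no nonzero analytic function vanishes on this curve.

\begin{proof}
Let $R=\chi_1/\chi_2$, and drop the index $1$ from the quantities of $F_1$. By Theorem~\ref{theorem:flow}, $R(\rho,T)=\gamma_2/\gamma_1$ almost everywhere. By continuity in $t$ and \eqref{initial limit}, there is a set $\Omega'\subset\Omega$ of full measure such that
\begin{align}\label{ID:R}
 R(\rho,T)(t,x)=R(\rho_{in},T_{in})(x),\qquad0<t<t^*,\quad x\in\Omega'.
\end{align}
It suffices to prove that $R$ is constant, because $R(1,1)=1$.

\medskip
\noindent{\bf Step 1. The limiting curve.}
Take $y\in\p\Omega$ at which $(\rho_0,T_0):=(\rho_{in},T_{in})(y)$ differs from $(\rho_w,T_w)(y)$. Write $w=-n(y)\cdot v$. Fix $\zeta>0$, and choose $t_i\to0$ and $x_i\in\Omega'$ with $x_i=y-t_i\zeta n(y)+o(t_i)$.

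For large $i$, the point $x_i-t_iv$ lies in $\Omega$ if $w<\zeta$, and outside $\overline\Omega$ if $w>\zeta$. By \eqref{EST:short time} and dominated convergence, $m(t_i,x_i)$ tends to the moments of
$$
 F_{in}(y,v)+\mathbf 1_{\{w>\zeta\}}(W-F_{in})(y,v).
$$
Let $\rho^\zeta,U^\zeta,T^\zeta$ be the corresponding fields, and put $X=\rho^\zeta-\rho_0$ and $Y=T^\zeta-T_0$. Then $X,Y\to0$ as $\zeta\to\infty$. By \eqref{ID:R}, the analytic function
$$
 H(X,Y):=R(\rho_0+X,T_0+Y)-R(\rho_0,T_0)
$$
vanishes at $(X(\zeta),Y(\zeta))$ for every $\zeta>0$.

\medskip
\noindent{\bf Step 2. Asymptotics of the curve.}
Let $f_w(\zeta)$ and $f_0(\zeta)$ be the integrals of $W(y,\cdot)$ and $F_{in}(y,\cdot)$ over the plane $\{w=\zeta\}$. These are one-dimensional Gaussians that differ in mass or in variance. So $f_w/f_0$ is either zero or the exponential of a nonzero polynomial. In both cases it has a limit in $[0,\infty]\setminus\{1\}$ as $\zeta\to\infty$. Hence, for large $\zeta$, the difference $\Delta=f_w-f_0$ has a fixed sign and $f_w+f_0\leq C|\Delta|$.

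Differentiating the moments in $\zeta$ gives $X'=-\Delta$ and
$$
 3\rho^\zeta Y'=-\int_{\{w=\zeta\}}\big(|v-U^\zeta|^2-3T^\zeta\big)(W-F_{in})(y,v)\,dS_v=-\big(\zeta^2+O(\zeta)\big)\Delta.
$$
We integrate from $\zeta$ to $\infty$. All moments of $|\Delta|$ are finite, so H\"older's inequality yields, for large $\zeta$ and each $p>1$,
\begin{align}\label{EST:curve}
 0<c\zeta^2|X|\leq|Y|\leq C\int_\zeta^\infty\eta^2|\Delta(\eta)|\,d\eta\leq C_p|X|^{1-1/p}.
\end{align}

\noindent{\bf Step 3. Conclusion.}
Suppose that $H\not\equiv0$. Let $H_d$ be the first nonzero homogeneous term in its Taylor series at the origin, of degree $d$. Dividing $H(X,Y)=0$ by $X^d$, we get
$$
 H_d(1,Y/X)=O\big(|X|\,|Y/X|^{d+1}\big).
$$
By \eqref{EST:curve} with $p=d+2$, the right-hand side tends to $0$. But $H_d(1,\cdot)$ is a nonzero polynomial and $|Y/X|\to\infty$. This contradiction shows that $R$ is constant.
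\end{proof}

\subsection{Proof of Theorem~\ref{theorem:stability} - stability}
We use the following consequence of the two-constants theorem \cite[Section 4.3]{Ransford}. Let $\mathcal U\subset\CC$ be a disc or an annulus, $I\subset\mathcal U$ a compact segment, and $Q\subset\mathcal U$ a compact set. Then there is $\theta\in(0,1)$ such that
\begin{align}\label{two constants}
 \max_Q|f|\leq(\sup_{\mathcal U}|f|)^{1-\theta}(\max_I|f|)^\theta
\end{align}
for every bounded holomorphic function $f$ on $\mathcal U$.

\begin{proof}
Let $\epsilon=\|F_1-F_2\|_{L^\infty((t_1,t_2)\times S_+)}$, so that $\epsilon\leq C$. Take the same $\delta$ for both solutions. Put $\lambda_1=\min\{\delta t,t_2-t\}/D$ and $I=[\lambda_1/3,2\lambda_1/3]$. Uniformly over all chords,
$$
 |E_j-1|\leq CL\ \hbox{ for }|\lambda|<\lambda_1,\qquad|J_j|\leq C\ \hbox{ for }\lambda_1/4<|\lambda|<\lambda_1,\qquad J_j\geq cL\ \hbox{ on }I.
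$$
Since $W=0$, we have $A_j=J_j/E_j$ and $B_j=-J_j$. By \eqref{ID:AB data} and continuity in $(t,\lambda)$, almost every chord satisfies
$$
 |J_1/E_1-J_2/E_2|\leq\epsilon\ \hbox{ on }I,\qquad|J_1-J_2|\leq\epsilon\ \hbox{ on }-I.
$$
By \eqref{two constants} in the annulus, $|J_1-J_2|\leq C\epsilon^{\theta_1}$ on $I$. As $1\leq E_j\leq C$ on $I$, it follows that
$$
 |E_1-E_2|^2\leq CL|E_1-E_2|\leq CJ_1\big|E_1^{-1}-E_2^{-1}\big|\leq C\epsilon^{\theta_1}\quad\hbox{on }I.
$$
Now \eqref{two constants} in the disc and Cauchy's estimate give $|\p_\lambda(E_1-E_2)(t,0)|\leq C\epsilon^\theta$.

Thus the X-ray transform $\mathcal Xh$ of $h=\mathbf 1_\Omega(\nu_1-\nu_2)(t,\cdot)$ is bounded by $C\epsilon^\theta$ on almost every line. It vanishes on the lines that miss $\Omega$. By the Fourier slice theorem,
$$
 \|h\|_{H^{-1/2}}^2\leq C\int_{\R^3}|\hat h(\xi)|^2\,\frac{d\xi}{|\xi|}=C\int_{\Sp}\int_{\omega^\perp}|\mathcal Xh(x,\omega)|^2\,dx\,d\omega\leq C\epsilon^{2\theta}.
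$$
This proves the theorem.
\end{proof}

\section{Steady flows - Proof of Theorem~\ref{theorem:steady}}\label{sec:steady}

\subsection{Continuation to complex speeds}
In this section $\Omega$ is strictly convex. Then the open segment between any two points of $\overline\Omega$ lies in $\Omega$, and $\tau_-$ is continuous on $\overline\Omega\times\Sp$. For $x\in\overline\Omega$, $\omega\in\Sp$ and $s\in\CC\setminus\{0\}$, put $a(l)=\int_0^l\nu(x-l'\omega)\,dl'$ and
\begin{align}\label{steady Duhamel}
 \mathsf F(x,\omega,s)=e^{-a(\tau_-)/s}\,W(x-\tau_-\omega,s\omega)+\frac1s\int_0^{\tau_-}e^{-a(l)/s}(\nu M[m])(x-l\omega,s\omega)\,dl,
\end{align}
where $\tau_-=\tau_-(x,\omega)$. The mild form of \eqref{EQN:steady} is $F(x,s\omega)=\mathsf F(x,\omega,s)$ for $s>0$.

The function $\mathsf F$ is continuous in all variables and holomorphic in $s$. Along lines in $\Omega$ it solves $s\omega\cdot\nabla_x\mathsf F=\nu(M[m](s\omega)-\mathsf F)$. For $s<0$ it is in general different from $F(x,s\omega)$.

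\begin{remark}
Steady flows with arbitrarily large variations of $T_w$ exist. Let $\rho_w>0$, and let $\nu=\varepsilon q(x,m)$ with $q$ admissible and continuous. The moments of \eqref{steady Duhamel} depend on $m$ with Lipschitz constant $O(\varepsilon)$ in the supremum norm, since $|v|^{-2}$ is locally integrable. They are also within $O(\varepsilon)$ of the moments of the collisionless flow. So the contraction principle applies for small $\varepsilon$. Theorem~\ref{theorem:steady} itself requires no such smallness.
\end{remark}

Consider now the two flows of Theorem~\ref{theorem:steady}. By analyticity in $s$,
\begin{align}\label{ID:window}
 \mathsf F_1(z,\omega,s)=\mathsf F_2(z,\omega,s),\qquad z\in\Sigma,\quad n(z)\cdot\omega>0,\quad s\in\CC\setminus\{0\}.
\end{align}
Fix such a pair $(z,\omega)$. We parametrize the backward ray from $z$ in $\Omega_j$ by the optical depth $\eta=a_j(l)$, and denote its points by $x_j(\eta)$. The ray ends at a wall point $y_j$, at a depth $\Lambda_j(z,\omega)$ that is continuous in $(z,\omega)$. Put
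$$
 u_j(\eta,s)=\mathsf F_j(x_j(\eta),\omega,s)\ \hbox{ for }0\leq\eta\leq\Lambda_j,\qquad u_j(\eta,s)=W_j(y_j,s\omega)\ \hbox{ for }\eta\geq\Lambda_j.
$$

\begin{lemma}\label{lemma:entire}
For each $\eta\geq0$, the function $s\mapsto(u_1-u_2)(\eta,s)$ extends to an entire function.
\end{lemma}

\begin{proof}
Let $M_j(\eta,s)$ be $M[m_j(x_j(\eta))](s\omega)$ for $\eta<\Lambda_j$, and $W_j(y_j,s\omega)$ for $\eta\geq\Lambda_j$. Then $s\p_\eta u_j=u_j-M_j$ for almost every $\eta>0$. Put $u=u_1-u_2$, $G=M_1-M_2$ and $\Lambda=\max\{\Lambda_1,\Lambda_2\}$. For $\eta\geq\Lambda$ the claim is clear. By \eqref{ID:window}, $u(0,s)=0$. So for $\eta<\Lambda$ we have two formulas:
\begin{align*}
 u(\eta,s)&=-\frac1s\int_0^\eta e^{(\eta-\eta')/s}G(\eta',s)\,d\eta',\\
 u(\eta,s)&=e^{-(\Lambda-\eta)/s}u(\Lambda,s)+\frac1s\int_\eta^\Lambda e^{-(\eta'-\eta)/s}G(\eta',s)\,d\eta'.
\end{align*}
Both $G$ and $u(\Lambda,\cdot)$ are bounded for $|s|\leq1$. We use the first formula when $\operatorname{Re}s\leq0$, and the second when $\operatorname{Re}s\geq0$. This gives $|u|\leq C/|s|$, so the singularity at $s=0$ is at most a simple pole. The second formula also shows that $u$ is bounded for real $s\in(0,1)$. Hence the singularity is removable.
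\end{proof}

The next lemma passes from a small set of directions to all velocities.

\begin{lemma}\label{lemma:all directions}
Let $O\subset\Omega$ be open, and let $\mathcal C\subset\Sp$ be a closed cap with nonempty interior. Let $G(x,v)$ be continuous on $O\times\CC^3$ and entire in $v$. Suppose that $u(x,\omega,s)$ is continuous on $\overline O\times\mathcal C\times(\CC\setminus\{0\})$, extends to an entire function of $s$, and solves
$$
 s\omega\cdot\nabla_xu=\nu\,(G(x,s\omega)-u)\quad\hbox{in }O.
$$
Then $u(x,\omega,s)=\tilde u(x,s\omega)$, where $\tilde u$ is continuous on $\overline O\times\CC^3$, is entire in $v$, and satisfies
\begin{align}\label{EQN:entire transport}
 v\cdot\nabla_x\tilde u=\nu\,(G-\tilde u)\quad\hbox{in the sense of distributions in }O,\quad\hbox{for every }v\in\CC^3.
\end{align}
On any open set, \eqref{EQN:entire transport} has at most one continuous solution that is entire in $v$.
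\end{lemma}

\begin{proof}
Write $u=\sum_{k\geq0}s^ku_k(x,\omega)$. By Cauchy's formula, $u_k$ is continuous on the compact set $\overline O\times\mathcal C$, and $|u_k|\leq C_RR^{-k}$ for every $R>0$. Let $G_k(x,v)$ be the homogeneous part of $G$ of degree $k$ in $v$. Comparing powers of $s$ gives, in distributions,
\begin{align}\label{recursion}
 u_0=G_0,\qquad\nu u_k=\nu G_k-\omega\cdot\nabla_xu_{k-1}.
\end{align}

We claim that $u_k(x,\cdot)$ belongs to the space $\mathcal P_k$ of restrictions to $\mathcal C$ of homogeneous polynomials of degree $k$. This is clear for $k=0$. If it holds for $k-1$, then \eqref{recursion} shows that $\int\varphi\,\nu u_k\,dx\in\mathcal P_k$ for every $\varphi\in C_c^\infty(O)$. Let $\varphi$ tend to a point mass. Since $\mathcal P_k$ is finite dimensional and $\nu$ is positive and continuous, the claim follows on $O$. It extends to $\overline O$ by continuity.

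The set $\{s\omega:0\leq s\leq1,\ \omega\in\mathcal C\}$ contains a cube. A polynomial of degree at most $k$ that is bounded by $1$ on an interval is bounded by $C^k$ on any fixed bounded subset of $\CC$ (Bernstein's lemma). We apply this in each variable and use homogeneity. For the homogeneous extension of $u_k$, we get
$$
 |u_k(x,v)|\leq(C_0|v|)^k\max_{\mathcal C}|u_k(x,\cdot)|\leq C_R(C_0|v|/R)^k,\qquad v\in\CC^3,
$$
where $C_0$ depends only on $\mathcal C$. Hence $\tilde u=\sum_ku_k(x,v)$ converges locally uniformly.

The relations \eqref{recursion} are identities between homogeneous polynomials, so they hold with any $v\in\CC^3$ in place of $\omega$. Summing them gives \eqref{EQN:entire transport}. Conversely, the homogeneous parts of any entire solution satisfy \eqref{recursion}, which determines them.
\end{proof}

For $v=s\omega$ with $\omega\in\Sp$ and $s\in\CC\setminus\{0\}$, equation \eqref{EQN:entire transport} holds classically along every segment in $O$ with direction $\omega$. Indeed, both $\tilde u$ and the right-hand side are continuous.

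\subsection{Reconstruction of the vessel and of the collision frequency}
\begin{proposition}\label{prop:vessel}
Under the hypotheses of Theorem~\ref{theorem:steady}, $\Omega_1=\Omega_2$ and $\nu_1=\nu_2$.
\end{proposition}

\begin{proof}
{\bf Case (a).} We first show that $\Lambda_1=\Lambda_2$. If not, we may assume by symmetry that $\Lambda_1(z_0,\omega_0)>\Lambda_2(z_0,\omega_0)$ for some $z_0\in\Sigma$ and some outward $\omega_0$. Let $y_0\in\p\Omega_1$ be the other end of this chord.

By continuity, there are an open ball $B$ centered at $y_0$ and a closed cap $\mathcal C$ centered at $\omega_0$ with the following properties. Put $O=\Omega_1\cap B$. For $(x,\omega)\in\overline O\times\mathcal C$, the forward ray from $x$ leaves $\Omega_1$ transversally at a point $z\in\Sigma$. The optical depth of $x$ from $z$ in the first flow exceeds $\Lambda_2(z,\omega)$. Finally, all directions in $\mathcal C$ point inward on $\p\Omega_1\cap B$.

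At these depths $u_2$ is a wall Maxwellian, which is entire in $s$. By Lemma~\ref{lemma:entire}, $\mathsf F_1(x,\omega,\cdot)$ is therefore entire for $(x,\omega)\in\overline O\times\mathcal C$. Lemma~\ref{lemma:all directions} with $G=M[m_1]$ gives a solution $\tilde u$ of \eqref{EQN:entire transport}. For $y\in\p\Omega_1\cap B$, we have $\tilde u(y,v)=W_1(y,v)$ on the cone over $\mathcal C$, and hence for all $v$.

Take distinct points $y,y'\in\p\Omega_1\cap B$. The open chord between them lies in $O$; let $\omega$ be its direction. Integrating \eqref{EQN:entire transport} along it with $v=\omega/\lambda$ gives $EW_{y'}-W_y=J$ for all real $\lambda\neq0$. Here $E,J$ are the functions of Section~\ref{sec:inverse} for the first flow, now independent of $t$. So the chord is silent. The proof of Lemma~\ref{lemma:silent} applies unchanged. It shows that the density and temperature of $W_1$ are positive constants on $\p\Omega_1\cap B$, which contradicts {\bf Assumption B}.

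Thus $\Lambda_1=\Lambda_2$. Rays from $\Sigma$ in outward directions miss both domains. So $h=\nu_1\mathbf 1_{\Omega_1}-\nu_2\mathbf 1_{\Omega_2}$ satisfies the hypothesis of Lemma~\ref{lemma:Xray}, and $h=0$ almost everywhere. The frequencies are positive and continuous, and the domains are open and convex. The conclusion follows.

\medskip
\noindent{\bf Case (b).} Here $\Omega_1=\Omega_2$. Let $\omega$ tend to a tangent direction in \eqref{ID:window}. This gives $W_1(z,v)=W_2(z,v)$ for tangent $v$, and hence for all $v$, since $W_j$ is radial in $v$. The proofs of Lemmas~\ref{lemma:reflection} and \ref{lemma:silent}, and of cases (i) and (ii) of Lemma~\ref{lemma:good set}, apply to steady flows. Holomorphy in $\lambda\neq0$ is immediate, because $\nu$ and $m$ do not depend on $t$. Formula \eqref{reconstruction} and Lemma~\ref{lemma:Xray} then give $\nu_1=\nu_2$.
\end{proof}

\subsection{Reconstruction of the wall and of the flow}
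\begin{proof}[Proof of Theorem~\ref{theorem:steady}]
By Proposition~\ref{prop:vessel}, we may drop the indices on $\Omega$ and $\nu$. Put $G=M[m_1]-M[m_2]$.

\medskip
\noindent{\bf Step 1. The difference of the flows is entire in $v$.}
Given $x\in\overline\Omega$, choose $z\in\Sigma\setminus\{x\}$. The segment from $x$ to $z$ is transversal to $\p\Omega$ at $z$, and also at $x$ if $x\in\p\Omega$. So there are a ball $B$ centered at $x$ and a cap $\mathcal C$ with two properties. All rays from $\overline{\Omega\cap B}$ with directions in $\mathcal C$ exit transversally through $\Sigma$, and these directions point inward on $\p\Omega\cap B$.

The two flows now have the same optical depth. By Lemma~\ref{lemma:entire}, we may apply Lemma~\ref{lemma:all directions} to $\mathsf F_1-\mathsf F_2$ on $O=\Omega\cap B$. The resulting solution equals $W_1-W_2$ on $\p\Omega\cap B$, first on the cone over $\mathcal C$ and then for all $v$. By the uniqueness in Lemma~\ref{lemma:all directions}, these local solutions agree on overlaps. They define $g\in C(\overline\Omega\times\CC^3)$, entire in $v$, such that
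\begin{align}\label{EQN:g steady}
 v\cdot\nabla_xg=\nu(G-g)\ \hbox{ in }\Omega,\qquad g=W_1-W_2\ \hbox{ on }\p\Omega\times\CC^3.
\end{align}
For real $v\neq0$, the function $F_1-F_2$ solves the same equation with the same in-flow. Hence $g=F_1-F_2$ for these $v$. By the measurement and analyticity in $v$, we have $g=0$ on $\Sigma\times\CC^3$.

\medskip
\noindent{\bf Step 2. A weighted estimate on the wall.}
Fix $z_0\in\Sigma$. Put $e=n(z_0)$ and $N=\sup_\Omega e^{ke\cdot x}|m_1-m_2|$ for $k\geq1$. Let $\omega\in\Sp$ satisfy $e\cdot\omega>0$. Let $s$ be either real with $|s|\geq1$, or complex with $|s|=1$. Integrate \eqref{EQN:g steady} from $x\in\overline\Omega$ in the direction $\omega$, up to the exit point $z$. Using \eqref{EST:M Lipschitz}, we get
\begin{align}\label{EST:steady}
 e^{ke\cdot x}|g(x,s\omega)|\leq Ce^{ke\cdot z}|g(z,s\omega)|+CNe^{-c|s|^2}\int_0^De^{-kl\,e\cdot\omega}\,dl,
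\end{align}
with constants independent of $k$.

For $y$ in the compact set $\p\Omega\setminus\Sigma$, let $\omega_y$ be the direction from $y$ to $z_0$. By strict convexity, $e\cdot\omega_y>0$. By compactness, there is $r\in(0,1)$, independent of $y$, such that every real $v$ with $|v-2\omega_y|<r$ satisfies $e\cdot v\geq r|v|$ and gives a ray from $y$ that exits through $\Sigma$. For these $v$, estimate \eqref{EST:steady} yields $e^{ke\cdot y}|g(y,v)|\leq CN/k$. Since $g(y,\cdot)$ is a difference of Maxwellians, Lemma~\ref{lemma:Maxwellians} gives
\begin{align}\label{EST:wall}
 e^{ke\cdot y}|g(y,v)|\leq\frac{CN}ke^{-c|v|^2},\qquad v\in\mathcal V.
\end{align}
This also holds for $y\in\Sigma$, where $g=0$.

\medskip
\noindent{\bf Step 3. Absorption.}
Inserting \eqref{EST:wall} into \eqref{EST:steady}, we obtain
$$
 e^{ke\cdot x}|g(x,s\omega)|\leq CNe^{-c|s|^2}\Big(\frac1k+\int_0^De^{-kl\,e\cdot\omega}\,dl\Big).
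$$
Since $g$ is entire in $v$, the maximum principle extends this bound from $|s|=1$ to $|s|\leq1$. It therefore holds for all real $s$, which covers all real $v$ with $e\cdot v\neq0$. Multiply by $|\psi(v)|$ and integrate in $v$. Dominated convergence gives $N\leq\epsilon_kN$ with $\epsilon_k\to0$. Hence $N=0$ for large $k$, and $g=0$. This means that $F_1=F_2$ and $W_1=W_2$.
\end{proof}

\appendix
\section{Estimates for Maxwellians}
\begin{proof}[Proof of Lemma~\ref{lemma:Maxwellians}]
The claim is trivial if both densities vanish. Otherwise, by symmetry and homogeneity, we may assume that $\rho_2\leq\rho_1=1$. Then $|M_j|\leq Ce^{-c|v|^2}$ on $\mathcal V$. Also $M_1\geq2\epsilon_0$ on $B$, for some $\epsilon_0>0$ depending only on $Q$ and $R$. Put $\epsilon=\sup_B|M_1-M_2|$. If $\epsilon\geq\epsilon_0$, the claim follows at once.

If $\epsilon<\epsilon_0$, then $\rho_2>0$, and $P=\log(M_2/M_1)$ is a polynomial of degree at most two with $|P|\leq C\epsilon$ on $B$. Its coefficients are therefore at most $C\epsilon$. For real $v$,
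$$
 |M_1-M_2|\leq|P|\max\{M_1,M_2\}\leq C\epsilon(1+|v|^2)e^{-c|v|^2}.
$$
For complex $v$ with $|v|\leq1$, we have $|M_1-M_2|=|M_1|\,|e^P-1|\leq C\epsilon$. Decreasing $c$ completes the proof.
\end{proof}

\section{The X-ray transform with sources on a set of positive area}
We write $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$ and use three classical facts.
\begin{itemize}
\item[(F1)] If $Y$ is a spherical harmonic, then $k_Y(x)=Y(x/|x|)|x|^{-2}$ has Fourier transform $c_YY(\xi/|\xi|)|\xi|^{-1}$ in $\R^3$, with $c_Y\neq0$ \cite[Chapter IV, Theorem 4.1]{SW}.
\item[(F2)] A finite positive measure $\sigma$ with compact support satisfies $\iint|y-y'|^{-1}d\sigma\,d\sigma=c\int|\hat\sigma|^2|\xi|^{-2}d\xi$ \cite[Chapter 3]{Mattila}.
\item[(F3)] If $u\in L^2(\R)$ has Fourier transform supported in a half-line, and $u=0$ on a set of positive measure, then $u=0$ \cite[Chapter 11]{Duren}.
\end{itemize}

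\begin{proof}[Proof of Lemma~\ref{lemma:Xray}]
Let $\sigma$ be the area measure on $\Sigma$, and let $\varphi\in C(\p\Omega)$. The kernel $|y-y'|^{-1}$ is integrable on $\p\Omega\times\p\Omega$. So (F2) and Plancherel's theorem give
\begin{align}\label{EST:polar}
 \int_{\Sp}\int_0^\infty\Big(|\widehat{\varphi\sigma}(r\vartheta)|^2+|r\hat h(r\vartheta)|^2\Big)\,dr\,d\vartheta<\infty.
\end{align}
In polar coordinates, the hypothesis implies that $h*k_Y=0$ almost everywhere on $\Sigma$. By (F1),
$$
 0=\int(h*k_Y)\,\varphi\,d\sigma=\frac{c_Y}{(2\pi)^3}\int_{\Sp}Y(\vartheta)\int_0^\infty r\hat h(r\vartheta)\,\widehat{\varphi\sigma}(-r\vartheta)\,dr\,d\vartheta.
$$
To justify the second equality, mollify $h$. The convolutions converge uniformly on $\Sigma$, because the mollifications converge in $L^4$ and $k_Y\in L^{4/3}_{loc}$. The right-hand sides converge by \eqref{EST:polar}.

The inner integral is an $L^1$ function of $\vartheta$ that is orthogonal to all spherical harmonics. So it vanishes almost everywhere. Fix a countable dense set of functions $\varphi$. For almost every $\vartheta$, the inner integral vanishes for all of them, and both $r\hat h(r\vartheta)$ and $\hat\sigma(r\vartheta)$ are square integrable in $r$.

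Fix such a $\vartheta$. The image of $\sigma$ under $y\mapsto y\cdot\vartheta$ has a nonzero density $d_\vartheta\in L^2(\R)$. The image of $\varphi\sigma$ has a density bounded by $\|\varphi\|_\infty d_\vartheta$. Define $u_\vartheta\in L^2(\R)$ by
$$
 u_\vartheta(\zeta)=\int_0^\infty r\hat h(r\vartheta)e^{ir\zeta}\,dr.
$$
By Plancherel's theorem, the inner integral equals $\int u_\vartheta(y\cdot\vartheta)\varphi(y)\,d\sigma(y)$. Since the functions $\varphi$ are dense, $u_\vartheta(y\cdot\vartheta)=0$ for $\sigma$-almost every $y$. Thus $u_\vartheta=0$ almost everywhere on $\{d_\vartheta>0\}$, and (F3) gives $u_\vartheta=0$. Hence $\hat h(r\vartheta)=0$ for almost every $(r,\vartheta)$, and $h=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{BalReview} G.~Bal. Inverse transport theory and applications. \emph{Inverse Problems}, 25:053001, 2009.

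\bibitem{BGK} P.~L. Bhatnagar, E.~P. Gross, and M.~Krook. A model for collision processes in gases. I. \emph{Phys. Rev.}, 94:511--525, 1954.

\bibitem{Chandra} S.~Chandrasekhar. \emph{Radiative Transfer}. Dover, 1960.

\bibitem{CKP} H.~Chen, C.~Klingenberg, and M.~Pirner. BGK model for rarefied gas in a bounded domain. arXiv:2502.03096.

\bibitem{CJLLT} L.~Chen, Y.~Jiang, H.~Liu, C.~W.~K. Lo, and L.~Tao. Determining evolutionary equations from a single passive boundary observation. arXiv:2505.08473.

\bibitem{CS} M.~Choulli and P.~Stefanov. Inverse scattering and inverse boundary value problems for the linear Boltzmann equation. \emph{Comm. Partial Differential Equations}, 21:763--785, 1996.

\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{Feiz} A.~Feizmohammadi. Reconstruction of 1-D evolution equations and their initial data from one passive measurement. arXiv:2501.10590.

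\bibitem{HSSW} C.~Hamaker, K.~T. Smith, D.~C. Solmon, and S.~L. Wagner. The divergent beam X-ray transform. \emph{Rocky Mountain J. Math.}, 10:253--283, 1980.

\bibitem{HR} S.~Holman and P.~Richardson. Simultaneous recovery of attenuation and source density in SPECT. arXiv:2206.10208.

\bibitem{KP} M.~V. Klibanov and S.~E. Pamyatnykh. Global uniqueness for a coefficient inverse problem for the non-stationary transport equation via Carleman estimate. \emph{J. Math. Anal. Appl.}, 343:352--365, 2008.

\bibitem{LaiLi} R.-Y. Lai and Q.~Li. Parameter reconstruction for general transport equation. \emph{SIAM J. Math. Anal.}, 52:2734--2758, 2020.

\bibitem{LUY} R.-Y. Lai, G.~Uhlmann, and Y.~Yang. Reconstruction of the collision kernel in the nonlinear Boltzmann equation. \emph{SIAM J. Math. Anal.}, 53:1049--1069, 2021.

\bibitem{LZ} R.-Y. Lai and H.~Zhou. The BGK model with in-flow boundary condition: Forward and inverse problems. arXiv:2607.02831.

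\bibitem{LO} L.~Li and Z.~Ouyang. Determining the collision kernel in the Boltzmann equation near the equilibrium. arXiv:2205.06387.

\bibitem{LinLiu} Y.-H. Lin and H.~Liu. Tomography of reactive Boltzmann kernels from product fluxes. arXiv:2609.39770.

\bibitem{MY} M.~Machida and M.~Yamamoto. Global Lipschitz stability in determining coefficients of the radiative transport equation. \emph{Inverse Problems}, 30:035010, 2014.

\bibitem{Mattila} P.~Mattila. \emph{Fourier Analysis and Hausdorff Dimension}. Cambridge University Press, 2015.

\bibitem{Novikov} R.~G. Novikov. An inversion formula for the attenuated X-ray transformation. \emph{Ark. Mat.}, 40:145--167, 2002.

\bibitem{Perthame} B.~Perthame. Global existence to the BGK model of Boltzmann equation. \emph{J. Differential Equations}, 82:191--205, 1989.

\bibitem{PP} B.~Perthame and M.~Pulvirenti. Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model. \emph{Arch. Rational Mech. Anal.}, 125:289--295, 1993.

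\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Stefanov} P.~Stefanov. The identification problem for the attenuated X-ray transform. \emph{Amer. J. Math.}, 136:1215--1247, 2014.

\bibitem{SW} E.~M. Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem{Tuy} H.~K. Tuy. An inversion formula for cone-beam reconstruction. \emph{SIAM J. Appl. Math.}, 43:546--552, 1983.

\bibitem{Yun} S.-B. Yun. Cauchy problem for the Boltzmann-BGK model near a global Maxwellian. \emph{J. Math. Phys.}, 51:123514, 2010.

\end{thebibliography}
\end{document}
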